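\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EA}{E_{\mathrm{asym}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\step}[2]{\textbf{Step #1:} \textit{#2}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\title{Uniqueness, smoothness and a divergent expansion\\ for asymmetric domain walls of small angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
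Asymmetric domain walls in soft ferromagnetic films minimize the Dirichlet energy among divergence-free $\mathbb{S}^2$-valued maps on a strip that turn by an angle $2\theta$. D\"oring and Ignat found the first two terms of the minimal energy as $\theta\downarrow0$, and they expected exactly two minimizers for small $\theta$. We prove that this is the case. The minimizers are smooth and point symmetric, and they depend smoothly on $\theta$ up to $\theta=0$. The energy has an expansion to all orders. Its coefficients are rational multiples of $\pi$ and have growth order $(n!)^2$, so the energy is smooth but not analytic. We also prove a lower bound for all angles. As an application, we determine exactly when the symmetric N\'eel wall is the ground state of the reduced micromagnetic model.
\end{abstract}
{\scriptsize\textbf{Keywords:} micromagnetics, transition layer, uniqueness, Nash--Moser theorem, subelliptic estimate, divergent series.}\\
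{\scriptsize\textbf{MSC:} 49S05, 35A02, 35B32, 35C20, 58C15}

\section{Introduction}

\subsection{Model}
Let $\Omega=\R\times(-1,1)$, with coordinates $(x_1,x_3)$, be the cross-section of a ferromagnetic film. For $\theta\in(0,\frac\pi2]$, let $\cA_\theta$ be the set of magnetizations $m\colon\Omega\to\mathbb{S}^2$ with $\nabla m\in L^2(\Omega)$ such that
\[
\partial_1m_1+\partial_3m_3=0\ \text{ in }\Omega,\qquad m_3=0\ \text{ on }\partial\Omega,\qquad
m-(\cos\theta,\pm\sin\theta,0)\in L^2(\Omega\cap\{\pm x_1>0\}).
\]
The first two conditions say that $m$ generates no stray field. A bar will denote the average across the strip; every $m\in\cA_\theta$ has $\bar m_1\equiv\cos\theta$. We study the problem
\begin{equation}\label{min}
\EA(\theta)=\min_{m\in\cA_\theta}\int_\Omega|\nabla m|^2,\qquad \EA(0)=0.
\end{equation}
The minimum is attained for every $\theta$ by \cite[Theorem~3]{DIO}. The problem is invariant under translations in $x_1$ and under the reflection
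\[
m\mapsto m^\dagger,\qquad m^\dagger(x_1,x_3)=(m_1,m_2,-m_3)(x_1,-x_3).
\]

\subsection{Asymmetric domain walls}
Stray-field free walls are observed in sufficiently thick films; see \cite{HS} for the physics and \cite{Otto} for the relevant regime. D\"oring, Ignat and Otto \cite{DIO} derived \eqref{min} from the Landau--Lifshitz energy. D\"oring and Ignat \cite{DI} then proved that
\begin{equation}\label{DIexp}
\EA(\theta)=4\pi\sin^2\theta+\tfrac{148}{35}\pi\sin^4\theta+o(\theta^4)\qquad\text{as }\theta\downarrow0.
\end{equation}
They also showed that, along subsequences and after translation, minimizers agree with one of two explicit profiles up to an error $o(\theta^2)$ in $\dot H^1$.

These asymptotics led them to expect that \eqref{min} has exactly two minimizers for small $\theta$, with the point symmetry and the non-monotone surface rotation of the asymmetric N\'eel wall. Their discussion of the bifurcation from symmetric to asymmetric walls assumes that $\EA$ is smooth. To our knowledge, these questions have remained open, and so has the regularity of minimizers.

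\subsection{Main results}
Our first result confirms the expected picture.

\begin{thm}\label{T1}
There are $\theta_0>0$ and $c>0$ such that, for $0<\theta\le\theta_0$, problem \eqref{min} has exactly two minimizers $m_\theta$ and $m_\theta^\dagger$ up to translations. They can be centered so that the following holds.
\begin{enumerate}
\item[(i)] The components $m_{\theta,1}$, $m_{\theta,3}$ are even and $m_{\theta,2}$ is odd under $(x_1,x_3)\mapsto(-x_1,-x_3)$.
\item[(ii)] For every $k$, the map $\theta\mapsto m_\theta-(\cos\theta,\sin\theta\tanh(\frac\pi2x_1),0)$, extended by $0$ at $\theta=0$, belongs to $C^\infty([0,\theta_0],H^k(\Omega))$.
\item[(iii)] For every $m\in\cA_\theta$ there is a translate $\tilde m$ of $m_\theta$ or $m_\theta^\dagger$ such that
\[
\int_\Omega|\nabla m|^2\ge\EA(\theta)+c\int_\Omega|\nabla(m-\tilde m)|^2 .
\]
\end{enumerate}
\end{thm}

The proof shows that $m_{\theta,2}(\cdot,1)/\sin\theta$ converges uniformly to $(\tanh+\sqrt2\operatorname{sech})(\frac\pi2\,\cdot)$, a function with maximum $\sqrt3$. Hence the rotation on the surface overshoots its limit and is not monotone.

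Next we extend \eqref{DIexp} to all orders and determine the nature of the resulting series.

\begin{thm}\label{T2}
On $[0,\theta_0]$, the energy $\EA$ is a $C^\infty$ function of $\sin^2\theta$. In particular, for every $N$,
\begin{equation}\label{exp}
\EA(\theta)=\sum_{n=0}^NE_n\sin^{2n+2}\theta+O(\theta^{2N+4}).
\end{equation}
Each $E_n$ is a rational multiple of $\pi$ and is given by a finite algebraic recursion. The first three are
\[
E_0=4\pi,\qquad E_1=\tfrac{148}{35}\pi,\qquad E_2=-\tfrac{26012302}{1576575}\pi .
\]
Moreover,
\begin{equation}\label{growth}
\limsup_{n\to\infty}\frac{\log|E_n|}{n\log n}=2 .
\end{equation}
Thus the series diverges for every $\theta\in(0,\frac\pi2]$, and $\EA$ is not real analytic at $0$.
\end{thm}

The last result concerns the whole range of angles. Its second part shows that the count in Theorem~\ref{T1} cannot hold on all of $(0,\frac\pi2]$.

\begin{thm}\label{T3}
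For every $\theta\in(0,\frac\pi2]$ we have $\EA(\theta)>4\pi\sin^2\theta$. Up to translations, problem \eqref{min} has at least two minimizers for every such $\theta$, and at least four for $\theta=\frac\pi2$.
\end{thm}

We do not compute $\theta_0$, and we do not classify the minimizers for $\theta>\theta_0$.

\subsection{Bifurcation from symmetric to asymmetric walls}
Let $\alpha\in(0,\frac\pi2]$ be the total wall angle and $\kappa>0$ the thickness parameter, called $\lambda$ in \cite{DIO,DI}. In the reduced model of \cite{DIO}, the angle $\theta\in[0,\frac\pi2]$ of the asymmetric core minimizes
\begin{equation}\label{red}
\EA(\theta)+2\pi\kappa(\cos\theta-\cos\alpha)^2 .
\end{equation}
The value $\theta=0$ represents the symmetric N\'eel wall. The threshold below was found in \cite{DI} by a local analysis of critical points. Our theorems remove the smoothness assumption made there and show that the threshold governs global minimizers.

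\begin{cor}
Let $\gamma=\kappa(1-\cos\alpha)-2$. If $\gamma\le0$, then $\theta=0$ is the only minimizer of \eqref{red}. If $\gamma>0$, it is not a local minimizer. For fixed $\kappa>2$ and small $\gamma>0$, the minimizer is unique, its square depends smoothly on $\gamma$, and
\[
\theta^2=\frac{70\,\gamma}{35\kappa+226}+O(\gamma^2).
\]
\end{cor}

\begin{proof}
Put $d=1-\cos\theta\in[0,1]$ and $\varrho(d)=\EA(\theta)-4\pi\sin^2\theta$. Up to an additive constant, \eqref{red} equals
\[
2\pi d\,\big((\kappa-2)d-2\gamma\big)+\varrho(d).
\]
By Theorem~\ref{T3}, $\varrho(d)>0$ for $d>0$. By Theorem~\ref{T2}, $\varrho$ is smooth near $0$ and $\varrho(d)=4E_1d^2+O(d^3)$.

If $\gamma\le0$, the first term is nonnegative; for $\kappa<2$ this follows from $-\gamma\ge2-\kappa$. If $\gamma>0$, the derivative at $d=0$ is negative. In that case $\kappa>2$, and only $d\le2\gamma/(\kappa-2)$ can compete with $d=0$. For small $\gamma$ the function is smooth and strictly convex on this interval, since its second derivative at $0$ is $4\pi(\kappa+\frac{226}{35})$. The implicit function theorem gives the last claim.
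\end{proof}

\subsection{Discussion on methods}
The two constraints in \eqref{min} are not transversal where $m_2$ vanishes, and it is not clear a priori that a minimizer has a regular Lagrange multiplier. We therefore construct a smooth critical point together with its multiplier. We then use the multiplier to compare this critical point with all competitors. The quadratic form $B$ below, its coercivity, and the idea of an exact quadratic expansion of the energy come from \cite[Section~2 and Lemma~1]{DI}, where the expansion is made around the limit profile.

The construction faces a singular perturbation and a loss of derivatives. It rests on the Nash--Moser theorem \cite{Ham} and on a subelliptic estimate for the multiplier, which is an elementary case of H\"ormander's bracket condition \cite{Hor}. We use this estimate to absorb commutators, in the manner of Kohn and Nirenberg \cite{KN}. Sz\'ekelyhidi and Ziener \cite{SZ} recently applied a Nash--Moser scheme to construct unit divergence-free fields in three dimensions, without minimizing an energy.

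For Theorem~\ref{T2}, we show that all Taylor coefficients of the minimizer are polynomials in three elementary functions. As in exponential asymptotics \cite{KS}, their growth is read off at a complex pole of the limit profile. We transfer it to the energy through Wigner's $2n+1$ rule of perturbation theory.

\section{Compactness and lower bounds}

The dilation $(x,y)=\frac\pi2(x_1,x_3)$ preserves the energy and the constraints, so from now on we work on $S=\R\times(-\frac\pi2,\frac\pi2)$. We write $\|\cdot\|_k$ for the $H^k$ norm and $\|\cdot\|=\|\cdot\|_0$, and we set
\[
t=\tanh x,\qquad s=\operatorname{sech}x,\qquad q=s^2=1-t^2,\qquad f_0=t+\sqrt2\,s\sin y .
\]
The function $f_0$ is one of the two limit profiles of \cite{DI}. It satisfies $-\Delta f_0=2qf_0$ and $\overline{f_0^2}=1$.

\subsection{The Hessian of the limit problem}
Define
\[
B(g)=\int_S|\nabla g|^2-2q|g|^2,\qquad Y=\{g\in H^1(S):\bar g(0)=0\}.
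\]
The next lemma is a variant of the spectral gap estimate in \cite{DI}.

\begin{lem}\label{LB}
The form $B$ is nonnegative on $Y$ and on $H^1_0(S)$. On these spaces it vanishes exactly on the multiples of $s\sin y$ and of $s\cos y$, respectively. Moreover,
\begin{equation}\label{gap}
B(g)+\|\overline{f_0g}\|^2\ge c\|g\|_1^2\qquad\text{for all }g\in Y.
\end{equation}
\end{lem}

\begin{proof}
Expand $g$ in the Neumann or Dirichlet eigenfunctions in $y$. A mode with eigenvalue $j^2$ and coefficient $u(x)$ contributes a positive multiple of $\int_\R u'^2+(j^2-2q)u^2$. For $j\ge1$ this integral equals $\int(u'+tu)^2+(j^2-1)u^2$. For $j=0$ and $u(0)=0$ it equals $\int(u'-qu/t)^2$. This proves the first two claims, because $t$ is not square integrable on a half-line.

If \eqref{gap} fails, there are $g_k\in Y$ with $\|g_k\|_1=1$ and $g_k\rightharpoonup g$ along which its left side tends to $0$. Since $sg_k\to sg$ in $L^2$, we have $B(g)\le0$. Together with $\overline{f_0g}=0$, this gives $g=0$. Hence $sg_k$, $\nabla g_k$ and $g_k-\bar g_k$ tend to $0$ in $L^2$. So does $t\bar g_k=\overline{f_0g_k}-\overline{f_0(g_k-\bar g_k)}$. As $s^2+t^2=1$, we obtain $\|g_k\|_1\to0$, a contradiction.
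\end{proof}

\subsection{Proof of Theorem~\ref{T3}}
Every $m\in\cA_\theta$ has a translate with $\bar m_2(0)=0$; we call such a map \emph{centered}. For centered $m$, put
\begin{equation}\label{defv}
v=\frac{m-\cos\theta\,\mathbf e_1}{\sin\theta}-t\,\mathbf e_2 .
\end{equation}
Then $v_1,v_2\in Y$, $v_3\in H^1_0(S)$ and $\partial_xv_1+\partial_yv_3=0$.

\step{1}{We have}
\begin{equation}\label{id}
\int_S|\nabla m|^2=\sin^2\theta\,\big(4\pi+B(v)\big).
\end{equation}
Indeed, $|m|=1$ and $\bar m_1=\cos\theta$ give $\overline{|v+t\mathbf e_2|^2}=1$, that is, $2t\bar v_2=q-\overline{|v|^2}$. Since $t'=q$ and $-t''=2qt$,
\[
\int_S|\nabla(v+t\mathbf e_2)|^2=\int_S|\nabla v|^2+4qtv_2+q^2=B(v)+3\int_Sq^2=B(v)+4\pi .
\]

\step{2}{The lower bound.}

By Lemma~\ref{LB}, $B(v)\ge0$, with equality only if $v=s(\beta_1\sin y,\beta_2\sin y,\beta_3\cos y)$ for constants $\beta_i$. The divergence constraint then forces $\beta_1=\beta_3=0$. This gives $|m(0,0)|=\cos\theta<1$, which is impossible. Since the minimum in \eqref{min} is attained, $\EA(\theta)>4\pi\sin^2\theta$.

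\step{3}{The number of minimizers.}

The map $Rm=(m_1,-m_2,-m_3)(-x,y)$ preserves $\cA_\theta$ and the energy. For $\theta=\frac\pi2$, so does $Zm=(-m_1,m_2,-m_3)$, and $R,Z$ generate a group of order four. It suffices to show that none of $Rm$, $Zm$, $RZm$ is a translate of $m$. We use that an $H^{1/2}$ function on a Lipschitz arc with values in a two-point set is constant.

If $Rm$ is a translate of $m$, we may assume $Rm=m$. Then $m_2=m_3=0$ on $\{x=0\}$. So $m_1$ is constant and equal to $\pm1$ there, contradicting $\bar m_1=\cos\theta$.

If $RZm$ is a translate of $m$, we find in the same way that $|m_3|=1$ on $\{x=0\}$. This is incompatible with $m_3=0$ on the adjacent part of $\partial S$.

If $Zm$ is a translate of $m$, the translation is trivial, because $m_2$ is not periodic. Then $m_1=m_3=0$ and $|m_2|=1$. So $m$ is constant, which is again impossible. \qed

\subsection{Compactness}
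We need a version of the compactness result of \cite{DI} in the full $H^1$ norm.

\begin{lem}\label{Lcomp}
For every $r>0$ there is $\delta>0$ with the following property. If $m\in\cA_\theta$ is centered and $\int_S|\nabla m|^2\le(4\pi+\delta)\sin^2\theta$, then $\|v-(f_0-t)\mathbf e_2\|_1\le r$, possibly after replacing $m$ by $m^\dagger$.
\end{lem}

\begin{proof}
Consider a sequence $v^k$ of maps of the form \eqref{defv} with $B(v^k)\to0$. Put $u^k=v^k-\bar v_2^k\mathbf e_2$ and $\ell_k=t+\bar v_2^k$. Then $B(u^k)\to0$, $B(\bar v_2^k)\to0$ and $\ell_k^2=1-\overline{|u^k|^2}$.

By \eqref{id} and Poincar\'e's inequality, $u^k$ is bounded in $H^1$. Along a subsequence it has a weak limit $u$, and $B(u)\le0$. As in Step~2 above, $u=\beta s\sin y\,\mathbf e_2$. Moreover $\|\nabla u^k\|^2\to2\|su\|^2=\|\nabla u\|^2$, so the convergence is strong in $H^1$.

It follows that $\overline{|u^k|^2}\to\beta^2q/2$ in $W^{1,1}(\R)$, and evaluation at $x=0$ gives $\beta=\pm\sqrt2$. Consequently $|\ell_k|-|t|\to0$ uniformly and in $L^2(\R)$. The zeros of $\ell_k$ therefore lie in intervals shrinking to $0$. Outside these intervals $\ell_k$ has the sign of $t$, because $\ell_k(\pm\infty)=\pm1$. Hence $\bar v_2^k\to0$ in $L^2$, and then in $H^1$ since $B(\bar v_2^k)\to0$.
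\end{proof}

\section{Construction of the minimizers}

\subsection{Strategy of the proof}
For $\theta<\frac\pi2$, put $\eps=\tan^2\theta$. Introducing a stream function, we see that the elements of $\cA_\theta$ are exactly the maps
\begin{equation}\label{param}
m=\big(\cos\theta\,(1+\eps\phi_y),\ \sin\theta\,f,\ -\eps\cos\theta\,\phi_x\big),\qquad f\in t+H^1(S),\quad\phi\in H^2\cap H^1_0(S),
\end{equation}
with $f^2+2\phi_y+\eps|\nabla\phi|^2=1$. Since $\|\nabla^2\phi\|=\|\Delta\phi\|$, the energy of $m$ is $\sin^2\theta\,J_\eps(f,\phi)$, where
\[
J_\eps(f,\phi)=\int_S|\nabla f|^2+\eps|\Delta\phi|^2 .
\]
The Euler--Lagrange system for $U=(f,\phi,\lambda)$, with multiplier $\lambda$, is
\begin{equation}\label{EL}
\cF(\eps,U):=\begin{pmatrix}-\Delta f-\lambda f\\ \eps\Delta^2\phi+\lambda_y+\eps\nabla\cdot(\lambda\nabla\phi)\\ \frac12(f^2-1)+\phi_y+\frac\eps2|\nabla\phi|^2\end{pmatrix}=0 .
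\end{equation}
For $\eps=0$ it is solved by $U_0=(f_0,\phi_0,\lambda_0)$, where
\[
\phi_0=\tfrac14q\sin2y+\sqrt2\,ts\cos y,\qquad\lambda_0=2q .
\]

We encode the boundary conditions by reflection. Let $\Sigma=\R\times(\R/2\pi\mathbb Z)$. Let $\cH$ be the space of triples in $H^\infty(\Sigma)=\bigcap_kH^k(\Sigma)$ whose components are
\[
\text{(even, odd, even) under }y\mapsto\pi-y,\qquad\text{(odd, odd, even) under }(x,y)\mapsto(-x,-y).
\]
Then $\cF(\eps,\cdot)$ maps $U_0+\cH$ into $\cH$. Every $U\in U_0+\cH$ satisfies $f_y=\phi=\Delta\phi=0$ on $\partial S$ and $\bar f(0)=0$. For functions with a parity under $y\mapsto\pi-y$, the Sobolev norms on $S$ and on $\Sigma$ are equivalent, and we do not distinguish them.

\begin{prop}\label{Pbranch}
There are $\eps_0>0$ and a smooth curve $[0,\eps_0]\ni\eps\mapsto U(\eps)\in U_0+\cH$ with $U(0)=U_0$ and $\cF(\eps,U(\eps))=0$.
\end{prop}

The proof requires the inverse of $L=D_U\cF(\eps,U)$ on a set
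\[
\cU=\{(\eps,U):0\le\eps<\eps_*,\ U\in U_0+\cH,\ \|U-U_0\|_8<\eps_*\},\qquad0<\eps_*\le1 .
\]
The constants in Sections 3.1--3.3 are uniform on $\cU$. It is important that $\eps_*$ does not depend on the order $k$ in the next statement.

\begin{prop}\label{Ptame}
If $\eps_*$ is small, then $L\colon\cH\to\cH$ is bijective for all $(\eps,U)\in\cU$, and
\begin{equation}\label{tame}
\|L^{-1}F\|_k\le C_k\big(\|F\|_{k+4}+\|U-U_0\|_{k+8}\|F\|_4\big)\qquad\text{for all }k\ge0 .
\end{equation}
\end{prop}

\subsection{Coercivity and a subelliptic estimate}
For $(\eps,U)\in\cU$, define the vector field $b=(0,1)+\eps\nabla\phi$ and
\[
Q(g,\varphi)=\int_S|\nabla g|^2-\lambda g^2+\eps|\Delta\varphi|^2-\eps\lambda|\nabla\varphi|^2,\qquad T(g,\varphi)=fg+b\cdot\nabla\varphi .
\]

\begin{lem}\label{Lcoer}
If $\eps_*$ is small, then for all $g\in Y$ and $\varphi\in H^2\cap H^1_0(S)$,
\[
Q(g,\varphi)+C\|T(g,\varphi)\|^2\ge c\big(\|g\|_1^2+\eps\|\varphi\|_2^2+\|\varphi\|^2\big).
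\]
\end{lem}

\begin{proof}
We have $\varphi_y=T-fg-\eps\nabla\phi\cdot\nabla\varphi$. Poincar\'e's inequality and averaging in $y$ give, respectively,
\[
\|\varphi\|\le C(\|T\|+\|g\|+\eps\|\varphi\|_1),\qquad\|\overline{f_0g}\|\le C(\|T\|+\eps_*\|g\|+\eps\|\varphi\|_1).
\]
Also $\|\varphi\|_2\le C\|\Delta\varphi\|$ and $|\int\lambda|\nabla\varphi|^2|\le\frac12\|\Delta\varphi\|^2+C\|\varphi\|^2$. With \eqref{gap}, we obtain
\[
Q\ge(c-C\eps_*)\big(\|g\|_1^2+\eps\|\varphi\|_2^2\big)-C\|T\|^2 .
\]
The bound for $\|\varphi\|$ completes the proof.
\end{proof}

\begin{lem}\label{Lsub}
If $\eps_*$ is small, then for all $u\in H^1(\Sigma)$ and $\rho>0$,
\[
\|u\|\le\rho\|\nabla\cdot(ub)\|+C_\rho\|fu\| .
\]
\end{lem}

\begin{proof}
Let $X=b\cdot\nabla$. The identity
\[
(f_0+\partial_y^2f_0)^2+\tfrac12(\partial_yf_0)^2+\tfrac12(\partial_y^2f_0)^2=1
\]
shows that $|f|+|Xf|+|X^2f|\ge c$ if $\eps_*$ is small. Put $M=\|u\|+\|\nabla\cdot(ub)\|$. For $a=f$ and for $a=Xf$, integration by parts yields
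\[
\|(Xa)u\|^2=-\int_\Sigma a\,\nabla\cdot\big((Xa)u^2b\big)\le C\|au\|M .
\]
Hence $\|u\|\le C\|fu\|^{1/4}M^{3/4}$, and Young's inequality gives the claim.
\end{proof}

\subsection{Proof of Proposition~\ref{Ptame}}
For small $\delta\ge0$, consider the following system for $(g,\varphi,\nu)\in\cH$. When $\delta=0$, it is the equation $L(g,\varphi,\nu)=F$.
\begin{align}
-\Delta g-\lambda g-f\nu&=F_1,\label{L1}\\
\eps\Delta^2\varphi+\eps\nabla\cdot(\lambda\nabla\varphi)+\nabla\cdot(\nu b)&=F_2,\label{L2}\\
fg+b\cdot\nabla\varphi+\delta\nu&=F_3 .\label{L3}
\end{align}
Steps 1--3 give a priori estimates that are uniform in $\delta$. Set
\begin{gather*}
A_k=1+\|U-U_0\|_{k+8},\qquad N_k=\|g\|_{k+3}+\sqrt\eps\,\|\varphi\|_{k+4},\qquad M_k=N_k+\|\nu\|_k+\|\varphi\|_k,\\
R_0=\|F\|_4+\|g\|+\|\varphi\|,\qquad R_k=\|F\|_{k+4}+A_kM_0\quad(k\ge1).
\end{gather*}
The $C^{k+6}$ norms of $f,\phi,\lambda$ are at most $C_kA_k$, and $\nabla b=\eps\nabla^2\phi$. We estimate products and commutators by \eqref{prod} and \eqref{comm} from the Appendix. For $k\ge1$, the second terms in these inequalities contribute at most $C_kR_k$. For $k=0$ they can be merged with the first terms, since $A_0\le2$.

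\step{1}{For every $\rho>0$, we have $\|\nu\|_k\le\rho N_k+C_{k,\rho}R_k$.}

Indeed, let $|\alpha|\le k$. From \eqref{L1} and \eqref{L2},
\begin{align*}
\|f\partial^\alpha\nu\|&\le\|f\nu\|_k+\|[\partial^\alpha,f]\nu\|\le C_k\big(\|g\|_{k+2}+\|\nu\|_{k-1}+R_k\big),\\
\|\nabla\cdot(b\,\partial^\alpha\nu)\|&\le\|\nabla\cdot(\nu b)\|_k+C\|[\partial^\alpha,b]\nu\|_1\le C_k\big(N_k+\|\nu\|_k+R_k\big).
\end{align*}
The term $\|\nu\|_{k-1}$ is absent when $k=0$. Apply Lemma~\ref{Lsub} to $\partial^\alpha\nu$ with a small parameter, sum over $\alpha$, and absorb $\|\nu\|_k$. Then interpolate $\|g\|_{k+2}$ between $\|g\|_{k+3}$ and $\|g\|$, and $\|\nu\|_{k-1}$ between $\|\nu\|_k$ and $\|\nu\|$. The claim follows.

\step{2}{We have $N_k+\|\varphi\|_k\le C_k(\|\nu\|_k+R_k)$.}

Indeed, $\varphi$ has mean zero on each circle $\{x\}\times\R/2\pi\mathbb Z$, so \eqref{L3} gives
\begin{equation}\label{phik}
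\|\varphi\|_k\le\|\varphi_y\|_k\le C_k(N_k+\|\nu\|_k+R_k).
\end{equation}
Let $|\beta|=k+2$ and $(G,\Phi,V)=\partial^\beta(g,\varphi,\nu)$. Apply $\partial^\beta$ to the three equations, test them with $G$, $\Phi$, $V$, and add. The terms $(V,fG+b\cdot\nabla\Phi)$ cancel. With scalar products in $L^2(\Sigma)$, we are left with
\begin{align*}
\|\nabla G\|^2+\eps\|\Delta\Phi\|^2+\delta\|V\|^2
&=\big(\partial^\beta(\lambda g+F_1),G\big)+\eps\big(\partial^\beta(\lambda\nabla\varphi),\nabla\Phi\big)\\
&\quad+(\partial^\beta F_2,\Phi)\\
&\quad+\big([\partial^\beta,f]\nu,G\big)+\big([\partial^\beta,b]\nu,\nabla\Phi\big)\\
&\quad+\big(V,\ \partial^\beta F_3-[\partial^\beta,f]g-[\partial^\beta,b]\cdot\nabla\varphi\big).
\end{align*}
In the first and third lines we use the duality of $H^{-1}$ and $H^1$. In the second line we move $k+2$ derivatives from $\Phi$ and two of them back onto $F_2$, so that $\varphi$ carries $k$ derivatives. In the fourth line we use the duality of $H^{-2}$ and $H^2$. Up to a factor $C_k$, the four lines are then bounded by
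\[
\big(\|g\|_{k+1}+\sqrt\eps\|\varphi\|_{k+2}+R_k\big)N_k,\qquad\|F_2\|_{k+4}\|\varphi\|_k,\qquad(\|\nu\|_k+R_k)N_k,\qquad\|\nu\|_k(N_k+R_k).
\]
Summed over $\beta$, the left side controls $N_k^2$ up to $\|g\|^2+\eps\|\varphi\|^2$. Interpolation, \eqref{phik} and Young's inequality give the claim.

\step{3}{We have $M_k\le C_k(\|F\|_{k+4}+A_k\|F\|_4)$.}

Indeed, Steps 1 and 2 give $M_k\le C_kR_k$, so it suffices to prove $M_0\le C\|F\|_4$. Testing the system with $(g,\varphi,\nu)$ yields
\[
Q(g,\varphi)+\delta\int_S\nu^2=\int_SF_1g+F_2\varphi+F_3\nu .
\]
The symmetries of $\cH$ ensure that $g\in Y$ and $\varphi\in H^1_0(S)$. Since $T=F_3-\delta\nu$, Lemma~\ref{Lcoer} gives, for small $\delta$,
\[
\|g\|^2+\|\varphi\|^2\le C\|F\|(\|F\|+M_0).
\]
Inserting this in $M_0\le CR_0$ proves the claim.

\step{4}{Conclusion.}

Let first $\eps,\delta>0$, and eliminate $\nu=(F_3-T)/\delta$. The resulting problem for $(g,\varphi)$ has the quadratic form $Q+\delta^{-1}\int_ST^2$. For small $\delta$, Lemma~\ref{Lcoer} shows that this form is coercive on the pairs in $H^1(\Sigma)\times H^2(\Sigma)$ with the symmetries of $\cH$. The Lax--Milgram theorem gives a weak solution, which by symmetry solves the system on $\Sigma$.

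If $(g,\varphi)\in H^j\times H^{j+1}$, then $\nu\in H^j$, and \eqref{L1}, \eqref{L2} give $(g,\varphi)\in H^{j+2}\times H^{j+3}$. So the solution lies in $\cH$. By Step~3 we can pass to the weak limit $\delta\to0$, and afterwards to the limit $\eps\to0$ with $U$ fixed. Thus $L$ is onto for all $(\eps,U)\in\cU$. Step~3 with $\delta=0$ gives injectivity and \eqref{tame}. \qed

\subsection{Proof of Proposition~\ref{Pbranch}}
We use the Nash--Moser theorem in the following form \cite[Part~II, Theorem~3.1.1, and Part~III, Theorem~1.1.1]{Ham}.

\begin{quote}
Let $P$ be a smooth tame map from an open subset of a tame Fr\'echet space into a tame Fr\'echet space. Suppose that every $DP(u)$ is bijective and that $(u,F)\mapsto DP(u)^{-1}F$ is continuous and tame. Then $P$ is locally invertible, and its local inverses are smooth.
\end{quote}

A dyadic spectral decomposition for $-\Delta$ on $\Sigma$ commutes with the symmetries. It exhibits $\cH$ as a tame direct summand of a space of exponentially decreasing sequences in $L^2$, so $\cH$ is tame. Consider
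\[
P(\tau,W)=\big(\tau,\cF(\tau^2,U_0+W)\big),\qquad\tau^2<\eps_*,\quad\|W\|_8<\eps_* .
\]
This is a polynomial differential operator, hence smooth and tame. Its derivative is triangular, and by Proposition~\ref{Ptame} it has a tame inverse. Continuity of the inverse follows from \eqref{tame} and the identity $L^{-1}-\tilde L^{-1}=L^{-1}(\tilde L-L)\tilde L^{-1}$.

We obtain a smooth curve $W(\tau)$ near $\tau=0$ with $W(0)=0$ and $P(\tau,W(\tau))=(\tau,0)$. By local uniqueness, $W$ is even. The operator $\frac1{2\tau}\partial_\tau$ preserves smooth even curves, since $W'(\tau)/\tau=\int_0^1W''(r\tau)\,dr$. Hence $W$ is a smooth function of $\eps=\tau^2\ge0$. \qed

\subsection{Proof of Theorem~\ref{T1}}
Let $\eps>0$ be small and $(f,\phi,\lambda)=U(\eps)$. Define $m_\theta$ by \eqref{param}, and put $\cE(\eps)=J_\eps(f,\phi)$. Then $m_\theta\in\cA_\theta$, and (i) and (ii) hold by construction. The function $\cE$ is smooth on $[0,\eps_0]$, and $\cE(0)=4\pi$.

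Let $m\in\cA_\theta$ be centered. Represent it in \eqref{param} by $(f+g,\phi+\varphi)$, so that $g\in Y$ and $\varphi\in H^2\cap H^1_0(S)$. Put
\[
J=J_\eps(f+g,\phi+\varphi),\qquad D^2=\|g\|_1^2+\eps\|\varphi\|_2^2 .
\]

\step{1}{We have $J-\cE(\eps)\ge cD^2-CD^4$.}

Indeed, subtracting the two constraints gives $2T(g,\varphi)=-g^2-\eps|\nabla\varphi|^2$. By \eqref{EL} and the boundary conditions,
\[
\int_S\nabla f\cdot\nabla g+\eps\Delta\phi\,\Delta\varphi=\int_S\lambda\,T(g,\varphi).
\]
Therefore $J-\cE(\eps)=Q(g,\varphi)$. The embedding $H^1\subset L^4$ gives $\|T(g,\varphi)\|\le CD^2$, and Lemma~\ref{Lcoer} yields the claim.

\step{2}{Proof of (iii).}

Fix $r>0$ such that $cD^2-CD^4\ge\frac c2D^2$ for $D\le r$. The map \eqref{defv} is
\[
v=\big(\sqrt\eps\,(\phi+\varphi)_y,\ f+g-t,\ -\sqrt\eps\,(\phi+\varphi)_x\big),
\]
and $\|f-f_0\|_1+\sqrt\eps\|\phi\|_2\to0$ as $\eps\to0$. By Lemma~\ref{Lcomp} there is $\delta>0$ such that, for all small $\eps$, the bound $J\le4\pi+\delta$ implies $D\le r$, possibly after replacing $m$ by $m^\dagger$. In this case Step~1 gives
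\[
\int_S|\nabla m|^2-\int_S|\nabla m_\theta|^2\ge\tfrac c2\sin^2\theta\,D^2\ge\tfrac c2\int_S|\nabla(m-m_\theta)|^2 .
\]
Suppose instead that $J>4\pi+\delta$. For small $\eps$ we have $\cE(\eps)\le4\pi+\delta/2$. Hence $J-\cE(\eps)\ge c_\delta J$, while $\int_S|\nabla(m-m_\theta)|^2\le4J\sin^2\theta$. The same inequality follows, with another constant. This proves (iii), and also
\begin{equation}\label{EAE}
\EA(\theta)=\sin^2\theta\;\cE(\tan^2\theta).
\end{equation}

\step{3}{Conclusion.}

By (iii), every minimizer is a translate of $m_\theta$ or of $m_\theta^\dagger$. These two maps are not translates of each other. Indeed, $\overline{f\sin y}$ is uniformly close to $s/\sqrt2$, and it changes sign under the reflection. \qed

\section{Properties of the coefficients $E_n$}

By \eqref{EAE}, $\EA$ is a smooth function of $\sin^2\theta$, which gives \eqref{exp}. Let $\cE_n$ and $U_n=(f_n,\phi_n,\lambda_n)$ be the Taylor coefficients of $\cE$ and $U$ at $\eps=0$. Then $E_0=\cE_0$, and for $n\ge1$,
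\begin{equation}\label{binom}
E_n=\sum_{k=1}^n\binom{n-1}{k-1}\cE_k,\qquad\cE_n=\sum_{k=1}^n(-1)^{n-k}\binom{n-1}{k-1}E_k .
\end{equation}
By \eqref{EL} and Proposition~\ref{Ptame}, $U_n$ is for $n\ge1$ the unique solution in $\cH$ of
\begin{align}
(-\Delta-2q)f_n&=f_0\lambda_n+\sum_{0<i<n}\lambda_if_{n-i},\label{R1}\\
\partial_y\lambda_n&=-\Delta^2\phi_{n-1}-\sum_{i+j=n-1}\nabla\cdot(\lambda_i\nabla\phi_j),\label{R2}\\
-2(f_0f_n+\partial_y\phi_n)&=r_n:=\sum_{0<i<n}f_if_{n-i}+\sum_{i+j=n-1}\nabla\phi_i\cdot\nabla\phi_j .\label{R3}
\end{align}

\subsection{Polynomial structure}
Put $\xi=\sqrt2\,s\sin y$ and $\zeta=\sqrt2\,s\cos y$, so that $f_0=t+\xi$ and $\phi_0=\frac14\xi\zeta+t\zeta$. Let $\cP_d$ be the space of polynomials in $t,\xi,\zeta$ of degree at most $d$ with rational coefficients, and let $\cP_d=\{0\}$ for $d<0$.

Since $\xi^2+\zeta^2=2q$, the space $\cP_d$ is spanned by the Fourier modes $t^kZ_j$ with $j+k\le d$, where $Z_j$ is the real or imaginary part of $(\zeta+i\xi)^j$. A direct computation gives
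\begin{equation}\label{Dj}
(-\Delta-2q)\big(p(t)Z_j\big)=q\,(\cD_jp)\,Z_j,\qquad\cD_jt^k=\big((j+k)(j+k+1)-2\big)t^k-k(k-1)t^{k-2}.
\end{equation}
In particular $\Delta\cP_d\subset q\cP_d$. From $2\nabla u\cdot\nabla v=\Delta(uv)-u\Delta v-v\Delta u$ we get $\nabla\cP_d\cdot\nabla\cP_e\subset q\cP_{d+e}$.

\begin{lem}\label{Lpoly}
For every $n\ge0$ there is $w_n\in\Q$ such that
\[
f_n\in w_nt^{6n}f_0+\cP_{6n-1},\qquad\phi_n\in\cP_{6n+2},\qquad\lambda_n\in q\,(\Q\,t^{6n}+\cP_{6n-2}).
\]
Moreover, $\cE_n$ and $E_n$ belong to $\pi\Q$.
\end{lem}

\begin{proof}
The three inclusions hold for $n=0$, with $w_0=1$. Assume them up to $n-1$. We construct a solution of \eqref{R1}--\eqref{R3} of the required form.

The right side of \eqref{R2} lies in $q\cP_{6n-2}$ and has mean zero on circles. So \eqref{R2} determines $\lambda_n-\bar\lambda_n\in q\cP_{6n-2}$. With the unknown $\Lambda=\bar\lambda_n/q$, the right side of \eqref{R1} is $q(\Lambda f_0+h)$, where $h\in\Q\,t^{6n}f_0+\cP_{6n-1}$ is known. By parity,
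\[
h=h_0(t)+h_1(t)\xi+(\text{modes }j\ge2),
\]
with $h_0$ odd and $h_1$ even. The polynomial $h_0-th_1$ has degree at most $6n-1$. Since $\overline{f_0^2}=1$, the function $\alpha=-\frac12\bar r_n$ is an even polynomial in $t$ of degree at most $6n$. It vanishes at $t=\pm1$, because $r_n\in L^2$.

For $j\ge2$ the operator $\cD_j$ is triangular and invertible. This gives the modes $j\ge2$ of $f_n$, and they lie in $\cP_{6n-1}$. Write the remaining part of $f_n$ as $p(t)+p_1(t)f_0$. The modes $0$ and $1$ of \eqref{R1}, together with the average of \eqref{R3}, read
\[
\cD_0(p+tp_1)=t\Lambda+h_0,\qquad\cD_1p_1=\Lambda+h_1,\qquad tp+p_1=\alpha .
\]
These equations are equivalent to
\[
\cD_1p=2\,\frac{d\alpha}{dt}+h_0-th_1,\qquad p_1=\alpha-tp,\qquad\Lambda=\cD_1p_1-h_1 .
\]
The operator $\cD_1$ is triangular and invertible on odd polynomials. So there is a solution with $p$ odd of degree at most $6n-1$, and with $p_1,\Lambda$ even of degree at most $6n$. Finally, \eqref{R3} determines $\phi_n\in\cP_{6n+2}$ with mean zero on circles.

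This triple has the symmetries of $\cH$. It decays exponentially with all derivatives, because $\bar f_n=qp+t\alpha$ vanishes at $t=\pm1$. By uniqueness it equals $U_n$.

The number $\cE_n$ is a finite sum of integrals $\int_Sqh=\pi\int_{-1}^1\bar h\,dt$, where $h$ lies in some $\cP_d$ and is even under $y\mapsto\pi-y$. Hence $\cE_n\in\pi\Q$, and $E_n\in\pi\Q$ by \eqref{binom}.
\end{proof}

\subsection{Computation of $E_2$}
The triple $U(\eps)$ is a critical point, with critical value $\cE(\eps)$, of
\[
\cL(\eps,U)=J_\eps(f,\phi)-\int_S\lambda\big(f^2+2\phi_y+\eps|\nabla\phi|^2-1\big).
\]
Thus $\cE_1=\int_S|\Delta\phi_0|^2-2q|\nabla\phi_0|^2=\frac{148}{35}\pi$, as in \cite{DI}. Taylor expansion around $U(\eps)$, together with \eqref{R3}, gives for $n\ge1$
\[
\cL\Big(\eps,\sum_{j<n}\eps^jU_j\Big)=\cE(\eps)+\eps^{2n}\Big(B(f_n)+\int_S\lambda_nr_n\Big)+O(\eps^{2n+1}).
\]
The left side is a polynomial in $\eps$, and only the cubic terms of $\cL$ contribute to its coefficient of $\eps^{2n}$. Therefore
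\begin{equation}\label{wigner}
-\cE_{2n}=B(f_n)+\int_S\lambda_nr_n+\sum_{\substack{i+j+k=2n\\ i,j,k<n}}\int_S\lambda_if_jf_k+\sum_{\substack{i+j+k=2n-1\\ i,j,k<n}}\int_S\lambda_i\nabla\phi_j\cdot\nabla\phi_k .
\end{equation}

For $n=1$ we have $\Delta\phi_0=-6q\phi_0$ and
\[
r_1=|\nabla\phi_0|^2=\tfrac q8(9-24t^2+31t^4)+qt^3\xi+(1-4t^2)q^2\cos2y+(\text{modes }j\ge3).
\]
The recursion in the proof of Lemma~\ref{Lpoly} yields
\begin{align*}
\lambda_1&=q\Big(-\tfrac{19}2+208t^2-\tfrac{3103}6t^4+\tfrac{1674}5t^6+(100t^3-56t)\xi+\tfrac{9-25t^2}2\,q\cos2y\Big),\\
f_1&=-\tfrac{61}{16}t+\tfrac{121}{24}t^3-\tfrac{341}{80}t^5+\Big(-\tfrac9{16}+\tfrac{47}8t^2-\tfrac{407}{48}t^4+\tfrac{31}5t^6\Big)f_0\\
&\qquad+\tfrac{1019t-1125t^3}{280}\,q\cos2y+\tfrac{101-125t^2}{560}\,\sqrt2\,s^3\sin3y .
\end{align*}
By \eqref{wigner} and \eqref{R1}, $-\cE_2=\int_S\lambda_1(f_0f_1+r_1)$. After averaging in $y$, this becomes
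\begin{align*}
-\cE_2=\frac\pi{3360}\int_{-1}^1(1-t^2)\big(&-4779+1604895t^2-8105641t^4+15961517t^6\\
&-15169084t^8+6215748t^{10}\big)\,dt=\frac{32678962}{1576575}\,\pi .
\end{align*}
Hence $E_2=\cE_1+\cE_2=-\frac{26012302}{1576575}\pi$.

\subsection{The leading coefficients $w_n$}

\begin{lem}\label{Lw}
We have $w_n\ge(n!)^2$. Consequently $\|f_n\|_1\ge c\,64^{-n}(n!)^2$ for $n\ge1$.
\end{lem}

\begin{proof}
\step{1}{Two identities for solutions of \eqref{EL}.}

Multiply the first two equations of \eqref{EL} by $f_x$ and $\phi_x$, average in $y$, and use the $x$-derivative of the third equation. The result is an exact $x$-derivative, and integrating it from infinity gives
\begin{equation}\label{I1}
\overline{f_x^2}=\overline{f_y^2}+\eps\,\overline{\big(2\phi_x\phi_{xxx}-\phi_{xx}^2-2\phi_{xy}^2+\phi_{yy}^2+2\lambda\phi_x^2\big)} .
\end{equation}
Next, \eqref{EL} implies
\begin{gather*}
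\bar\lambda=\overline{\lambda f^2}-2\,\overline{\lambda_y\phi}+\eps\,\overline{\lambda|\nabla\phi|^2},\\
\overline{\lambda f^2}=\overline{|\nabla f|^2}-\tfrac12\partial_x^2\overline{f^2},\qquad\overline{f^2}=1-\eps\,\overline{|\nabla\phi|^2}.
\end{gather*}
Substituting $\lambda_y$ from the second equation of \eqref{EL}, we find
\begin{equation}\label{I2}
\bar\lambda=\overline{|\nabla f|^2}+\eps\,\overline{\big(\tfrac12\partial_x^2|\nabla\phi|^2+\lambda|\nabla\phi|^2+2\phi\Delta^2\phi+2\phi\nabla\cdot(\lambda\nabla\phi)\big)} .
\end{equation}

\step{2}{The formal series $w=\sum_nw_n\eps^nz^{-6n-1}$ satisfies, with $'=\partial_z$,}
\begin{equation}\label{ode}
w''=2w^3+\tfrac{31}8\,\eps\,w^2\big(w^2w''''+6ww'w'''+2ww''^2+6w'^2w''\big).
\end{equation}

Indeed, the elements of $\cP_d$ are meromorphic in $x$, with a pole of order at most $d$ at $x=i\pi/2$. In the variable $z=x-i\pi/2$ we have $t=z^{-1}+O(z)$ and $s=-iz^{-1}+O(z)$. Expand the Taylor series of $U$ into monomials $\eps^nz^{-j}$, and give such a monomial the weight $j-6n$. Weights add under multiplication. The derivative $\partial_x$ raises them by one, and $\partial_y$ preserves them.

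By Lemma~\ref{Lpoly}, the series of $f,\phi,\lambda$ have weights at most $1,2,2$. The top part of $f$ is $w\,e(y)$, where $e=1-i\sqrt2\sin y$. The top part of $\lambda$ is a series $-V$ that does not depend on $y$. The first equation of \eqref{EL} gives $V=w''/w$. The third shows that the top part of $\phi$ is $P\chi(y)$, where $P=w^2$ and $\chi=-\frac14\sin2y-i\sqrt2\cos y$. Note that
\[
\overline{e_y^2}=-1,\qquad\overline{\chi^2}=-\tfrac{31}{32}.
\]
Insert \eqref{I1} into \eqref{I2} and collect the terms of weight $2$. This gives
\[
V=2w^2+\tfrac{31}{32}\,\eps\,\big(3P'P'''+2PP''''-3VP'^2-2P(VP')'\big).
\]
Substituting $P=w^2$ and $VP'=2w'w''$ and multiplying by $w$, we obtain \eqref{ode}.

\step{3}{Conclusion.}

Each term on the right of \eqref{ode} has a positive coefficient and an even total number of derivatives. By induction, all $w_n$ are therefore positive. Keeping only one contribution of $w^4w''''$, we get
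\[
\big((6n+1)(6n+2)-6\big)w_n\ge\tfrac{31}8(6n-5)(6n-4)(6n-3)(6n-2)\,w_{n-1}\ge93n^4w_{n-1}.
\]
The factor on the left is at most $56n^2$, so $w_n\ge n^2w_{n-1}$. (For $n=1$, equation \eqref{ode} gives $w_1=\frac{31}5$, in agreement with the formula for $f_1$.)

Finally, $\bar f_n$ is a polynomial in $t$ of degree $6n+1$ with leading coefficient $w_n$. By Chebyshev's theorem its maximum modulus on $[-1,1]$ is at least $2^{-6n}w_n$. This maximum is at most $C\|f_n\|_1$.
\end{proof}

\subsection{Growth of the energy coefficients}
For $n\ge1$, put
\[
a_n=\|f_n\|_1+\|\phi_n\|_1+n^{-3/2}\|\lambda_n\| .
\]

\begin{lem}\label{Lgrowth}
Let $\sigma>\frac32$, and suppose that $K_n=(a_n/(n!)^\sigma)^{1/n}$ is unbounded. Then along a sequence $n\to\infty$ we have $a_n\ge(n!)^\sigma$ and
\[
c\,a_n^2\le B(f_n)\le Cn^{2-\sigma}a_n^2,\qquad\cE_{2n}=-B(f_n)+o(a_n^2).
\]
\end{lem}

\begin{proof}
We consider the infinitely many $n$ with $K_n=\max_{j\le n}K_j\ge1$. For such an $n$, put $\omega_j=K_n^j(j!)^\sigma$. Then $a_j\le\omega_j$ for $1\le j\le n$, and $a_n=\omega_n$. All constants below are independent of $n$.

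\step{1}{Estimates for the nonlinear terms.}

We have $\omega_{n-1}\le n^{-\sigma}\omega_n$. For large $m$ we also have
\begin{equation}\label{conv}
\sum_{1\le l\le3m/4}(1+l)^3\omega_l\omega_{m-l}=\omega_m\sum_{1\le l\le3m/4}(1+l)^3\binom ml^{-\sigma}\le Cm^{-\sigma}\omega_m ,
\end{equation}
as one sees by using $\binom ml\ge\binom m4$ for $l\ge4$.

For $j\le n$, the functions $f_j$ (with $j\ge1$), $\nabla\phi_j$ and $n^{-3/2}\lambda_j$ have $L^2$ norm at most $C\omega_j$. By Lemma~\ref{Lpoly} and the Bernstein inequality \eqref{bern}, their $L^\infty$ norm is at most $C(1+j)^2\omega_j$. In every product, we estimate the factor with the smallest index in $L^\infty$. Then \eqref{conv} gives
\begin{equation}\label{nonlin}
\|r_n\|\le Cn^{-\sigma}a_n,\qquad\Big\|\sum_{0<i<n}\lambda_if_{n-i}\Big\|+\Big\|\sum_{i+j=n-1}\lambda_i\nabla\phi_j\Big\|\le Cn^{3/2-\sigma}a_n .
\end{equation}

\step{2}{We have $B(f_n)\ge c\,a_n^2$.}

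Indeed, \eqref{R1}, \eqref{R2}, \eqref{nonlin} and \eqref{bern} give
\begin{equation}\label{lamn}
\|f_0\lambda_n\|\le Cna_n,\qquad\|\partial_y\lambda_n\|_{-1}\le Cn^{2-\sigma}a_n,\qquad\|\partial_y\lambda_n\|\le Cn^{3-\sigma}a_n .
\end{equation}
Lemma~\ref{Lsub} at $(0,U_0)$ then shows that $n^{-3/2}\|\lambda_n\|=o(a_n)$. Also $\|r_n\|_1\le Cn^{1-\sigma}a_n$, so \eqref{R3} yields
\[
\|\phi_n\|_1\le\|\partial_y\phi_n\|_1\le C\|f_n\|_1+o(a_n).
\]
Hence $\|f_n\|_1\ge c\,a_n$ for large $n$. Since $\overline{f_0f_n}=-\bar r_n/2$ has norm $o(a_n)$, the claim follows from \eqref{gap}.

\step{3}{We have $B(f_n)\le Cn^{2-\sigma}a_n^2$.}

Indeed, test \eqref{R1} with $f_n$ and use \eqref{R3} to obtain
\[
B(f_n)=\int_S\phi_n\,\partial_y\lambda_n-\tfrac12\lambda_nr_n+f_n\sum_{0<i<n}\lambda_if_{n-i}.
\]
Now apply \eqref{nonlin} and \eqref{lamn}.

\step{4}{We have $\cE_{2n}=-B(f_n)+o(a_n^2)$.}

Indeed, $|\int_S\lambda_nr_n|\le Cn^{3/2-\sigma}a_n^2$ by \eqref{nonlin}. Consider a term in one of the two sums of \eqref{wigner}. Write $i+j+k=n+m$ with $m\in\{n-1,n\}$, and let $l=\min(i,j,k)$, so that $1\le l\le2n/3$. The sequence $\omega_j$ is log-convex, so the term is at most
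\[
Cn^{3/2}(1+l)^2\omega_i\omega_j\omega_k\le Cn^{3/2}(1+l)^2\,\omega_n\,\omega_l\,\omega_{m-l}.
\]
Each sum has at most $3l$ terms with a given $l$. By \eqref{conv}, both sums are $O(n^{3/2-\sigma}a_n^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Only \eqref{growth} remains to be shown. If $\frac32<\sigma<2$, then $K_n$ is unbounded by Lemma~\ref{Lw}. Lemma~\ref{Lgrowth} gives $-\cE_{2n}\ge c\,(n!)^{2\sigma}$ for infinitely many $n$.

If $\sigma>2$, the two bounds for $B(f_n)$ in Lemma~\ref{Lgrowth} are incompatible, so $K_n$ is bounded. Expanding $J_\eps$ and using \eqref{bern}, we then obtain $|\cE_n|\le C^n(n!)^\sigma$ for $n\ge1$.

Thus $2$ is the infimum of the exponents $\sigma$ for which a bound $|\cE_n|\le C^n(n!)^\sigma$ holds. By \eqref{binom}, the same is true for $E_n$, and this is \eqref{growth}.
\end{proof}

\appendix
\section{Classical inequalities}

Let $a$ be smooth on $\Sigma$ with bounded derivatives of all orders, and let $u\in H^\infty(\Sigma)$. For integers $i\ge0$,
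\begin{equation}\label{prod}
\|au\|_i\le C_i\big(\|a\|_{C^0}\|u\|_i+\|a\|_{C^i}\|u\|\big).
\end{equation}
For integers $j\ge-1$ and multi-indices $\beta$ with $i:=|\beta|+j-1\ge0$,
\begin{equation}\label{comm}
\|[\partial^\beta,a]u\|_j\le C_i\big(\|\nabla a\|_{C^1}\|u\|_i+\|\nabla a\|_{C^{i+1}}\|u\|\big).
\end{equation}
Both follow from the Leibniz rule and the interpolation inequality
\[
\|a\|_{C^l}\|u\|_{i-l}\le C_i\big(\|a\|_{C^0}\|u\|_i+\|a\|_{C^i}\|u\|\big),\qquad0\le l\le i .
\]
When $j=-1$, the terms with exactly one derivative on $a$ are estimated using that $C^1$ functions are multipliers on $H^{-1}$. The other terms are estimated in $L^2$.

We also use the following Bernstein inequality. For $u\in\cP_d\cap L^2(\Sigma)$ and $k\ge0$,
\begin{equation}\label{bern}
\|u\|_{k+1}\le C_k(1+d)\|u\|_k,\qquad\|u\|_{L^\infty}\le C(1+d)^2\|u\| .
\end{equation}
The operator $-q^{-1}\Delta$ acts on the real span of $\cP_d$ and is symmetric for the weight $q$. By \eqref{Dj}, its eigenvalues are at most $d(d+1)$. Hence $\|\nabla u\|^2\le d(d+1)\int_\Sigma qu^2\le d(d+1)\|u\|^2$. Since $\partial_x$ and $\partial_y$ map $\cP_d\cap L^2$ into $\cP_{d+1}\cap L^2$, the first inequality follows by iteration. The second follows from the embedding $H^2\subset L^\infty$.

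\end{document}
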